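\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\HH{\mathbb{H}}
\newcommand\OO{\mathcal{O}}
\newcommand\area{\operatorname{area}}
\newcommand\vol{\operatorname{vol}}
\newcommand\tr{\operatorname{tr}}
\newcommand\St{\widetilde{\Sigma}}

\begin{document}

\title[Salem numbers and $2$-covers]{Salem numbers and the spectrum of $2$-covers: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Salem number, arithmetic Fuchsian group, spectral gap, double cover}

\begin{abstract}
We give a short proof, free of isoperimetric inequalities, of the theorem of Breuillard and Deroin that expresses Salem's conjecture as a lower bound for the first eigenvalue of $2$-covers of congruence hyperbolic $2$-orbifolds.
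\end{abstract}

\maketitle

\section{Introduction}

A real algebraic integer $\tau>1$ is called a Salem number if its other conjugates have modulus at most $1$, with equality for at least one of them. Let $\tau_0$ be the infimum of all Salem numbers. Lehmer's example $1.176\ldots$ shows that $\tau_0<2$, and \emph{Salem's conjecture} \cite{salem} is the assertion that $\tau_0>1$.

By work of Sury \cite{sury}, the conjecture amounts to saying that arithmetic hyperbolic $2$-orbifolds cannot have arbitrarily short closed geodesics. Breuillard and Deroin \cite{BD} found that it can also be read off the spectrum of the Laplacian.

\begin{theorem}[Breuillard--Deroin]\label{criterion}
The following are equivalent:
\begin{enumerate}
\item Salem's conjecture is true.
\item For some $c>0$, every $2$-cover $\St$ of a compact congruence arithmetic hyperbolic $2$-orbifold satisfies $\lambda_1(\St)\geq c/\area(\St)$.
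\end{enumerate}
\end{theorem}

In this note we give a simpler proof. Writing $c_0$ for the infimum of $\lambda_1(\St)\area(\St)$ over all these covers, we show that
\begin{equation}\label{quant}
\tfrac{1}{1000}(\log\tau_0)^2\leq c_0\leq 11\log\tau_0 .
\end{equation}
A $2$-cover of $\HH^2/\Gamma$ means here the quotient of $\HH^2$ by any subgroup of index $2$ in $\Gamma$. The covers that give the upper bound are unramified even as maps of the underlying surfaces, so \eqref{quant} holds under that narrower convention too. One may also restrict to torsion-free $\Gamma$ (Remark \ref{torsion}).

\bigskip

The argument in \cite{BD} passes through the Cheeger constant $h$ in both directions. For (1)$\Rightarrow$(2) it combines Theorem \ref{cheeger} below with a lower bound on $h(\St)$, obtained by studying separating curves. For (2)$\Rightarrow$(1) it builds a lattice from the classification of quaternion algebras and Chebotarev's theorem. It then appeals to a lower bound for non-simple geodesics, to the minimal area of an orbifold and to Buser's inequality.

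None of these tools is needed for \eqref{quant}. We keep only the basic properties of arithmetic groups and the bound $\lambda_1\geq\frac3{16}$ for congruence orbifolds, which \cite{BD} also uses. The lower bound comes from Wirtinger's inequality on one small disc, centered at a zero of the eigenfunction. The upper bound comes from one test function for an explicit group of matrices. The price is a constant in (2) that is quadratic in $\log\tau_0$, where the isoperimetric method gives a linear one.

Although Theorem \ref{criterion} no longer depends on it, we also reprove the second theorem of \cite{BD}, by a single chain of inequalities. Recall that $h(M)$ is the infimum of $\vol_{n-1}(\partial U)/\vol(U)$ over the smoothly bounded open sets $U\subset M$ with $0<\vol(U)\leq\frac12\vol(M)$, where $n=\dim M$.

\begin{theorem}[Breuillard--Deroin]\label{cheeger}
Any $2$-cover $M'$ of a closed connected Riemannian manifold $M$ satisfies $\lambda_1(M')\geq\frac14\sqrt{\lambda_1(M)}\,h(M')$.
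\end{theorem}

Several of the ideas below are borrowed. Applying the spectral gap of the base to the absolute value of an eigenfunction is due to \cite{BD}, as is the use of the cover dual to a short geodesic. Estimating eigenfunctions on the thick part is a classical device, see Dodziuk and Randol \cite{DR}. The number $\tau+\tau^{-1}-2$ is used to define arithmetic groups by Emery, Ratcliffe and Tschantz \cite[\S3]{ERT}. The norm argument in Lemma \ref{far} is of the kind used to separate hyperplanes by Millson \cite{millson}, Margulis and Vinberg \cite{MV}, and Belolipetsky and Thomson \cite{BT}. The weighting of level sets in \S\ref{cheeger-sec} comes from the improved Cheeger inequality of Kwok, Lau, Lee, Oveis Gharan and Trevisan \cite{KLLOT} and its Riemannian version by Liu \cite{liu}. For a different Cheeger inequality for $2$-covers, see Hatcher and Petri \cite{HP}.

Section \ref{review} collects the background. Section \ref{covers} contains the lower bounds for $2$-covers, and \eqref{quant} is established in Section \ref{salem-sec}.

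\section{Review on congruence groups and $2$-covers}\label{review}

\subsection{Congruence groups}
Let $k\subset\R$ be a totally real number field. Let $A\subset M_2(\R)$ be a quaternion algebra over $k$ that ramifies at every non-identity real place, and let $\OO^1$ be the group of elements of determinant $1$ in an order $\OO$ of $A$. A Fuchsian group $\Gamma$ is \emph{arithmetic} if it is commensurable with some $\OO^1/\{\pm1\}$. It is a \emph{congruence} group if it contains the image of $\OO^1\cap(1+N\OO)$ for some integer $N\geq1$. We quote three classical facts.

\begin{enumerate}
\item[(a)] If $k\neq\Q$, then $\OO^1/\{\pm1\}$ is a cocompact lattice in $PSL_2(\R)$ \cite[Chapter 8]{MR}.
\item[(b)] If $\Gamma$ is arithmetic and $g\in\Gamma$, then $\tr(g^2)$ is an algebraic integer of $k$, and every non-identity embedding of $k$ sends it into $[-2,2]$ \cite{takeuchi}.
\item[(c)] If $\Gamma$ is a cocompact congruence group, then $\lambda_1(\HH^2/\Gamma)\geq\frac3{16}$ \cite{GJ,JL,vigneras}.
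\end{enumerate}

\subsection{Even and odd functions}
Let $M$ be a closed connected Riemannian manifold or a compact hyperbolic $2$-orbifold. Functions on $\HH^2/\Gamma$ are identified with $\Gamma$-invariant functions on $\HH^2$, and $\|\cdot\|$ denotes the $L^2$ norm. The eigenvalue $\lambda_1(M)$ is the largest constant such that
\begin{equation}\label{poincare}
\lambda_1(M)\,\|u-\alpha\|^2\leq\|\nabla u\|^2
\end{equation}
for every Lipschitz function $u$ on $M$, where $\alpha$ is the mean of $u$.

Let $M'$ be a $2$-cover of $M$, always assumed connected. Its deck involution commutes with the Laplacian, so $\lambda_1(M')$ has a real eigenfunction that is either even or odd. If a smooth function $f$ on $M'$ is even or odd, then $|f|$ descends to $M$, and $|\nabla|f||\leq|\nabla f|$ almost everywhere. With $\alpha$ the mean of $|f|$ and norms taken on $M'$, inequality \eqref{poincare} therefore gives
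\begin{equation}\label{abs}
\big\||f|-\alpha\big\|\leq\frac{\|\nabla f\|}{\sqrt{\lambda_1(M)}}.
\end{equation}

\section{Lower bounds for $2$-covers}\label{covers}

\subsection{Strategy}
By \eqref{abs}, an odd eigenfunction with small eigenvalue has nearly constant absolute value. On the other hand it has to vanish somewhere, and it is small on any embedded disc centered at a zero. Comparing these two facts gives the following.

\begin{proposition}\label{lower}
Let $\Sigma=\HH^2/\Gamma$ be a compact $2$-orbifold with $\lambda_1(\Sigma)\geq\frac3{16}$, and let $0<\ell\leq1$. If every hyperbolic element of $\Gamma$ has translation length at least $\ell$, then every $2$-cover $\St$ of $\Sigma$ satisfies
$$\lambda_1(\St)\area(\St)\geq\ell^2/1000 .$$
\end{proposition}

\subsection{Proof of Proposition \ref{lower}}\label{lower-sec}
Put $r=\ell/9$ and consider the $\Gamma$-invariant set
$$T=\{z\in\HH^2:\ d(z,gz)>2r\text{ for all }g\in\Gamma\setminus\{1\}\}.$$
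A disc of radius $r$ centered in $T$ embeds in $\Sigma$, hence in $\St$.

We first check that \emph{$T$ is non-empty and connected}. (If $\Gamma$ is torsion-free, then $T=\HH^2$.) A non-trivial element that moves some point by at most $2r$ is elliptic. So the complement of $T$ is the union of a locally finite family of closed discs $D_q$, one about each elliptic fixed point $q$, where $D_q$ consists of the points moved by at most $2r$ by some non-trivial element fixing $q$. Suppose that $z\in D_q\cap D_{q'}$ with $q\neq q'$, and let $g,g'$ be the corresponding elements. Their commutator moves $z$ by at most $8r<\ell$. But it is hyperbolic: in the disc model centered at $q$ we have $g=\operatorname{diag}(e^{i\theta},e^{-i\theta})$ and $g'=\left(\begin{smallmatrix}u&v\\ \bar v&\bar u\end{smallmatrix}\right)$ with $v\sin\theta\neq0$, so that $\tr[g,g']=2+4|v|^2\sin^2\theta>2$. This contradiction shows that the discs are disjoint. They therefore do not cover $\HH^2$, and a path between two points of $T$ can be led around the finitely many discs that it meets.

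Now let $\lambda=\lambda_1(\St)$ and $V=\area(\St)$, and let $f$ be an even or odd eigenfunction for $\lambda$ with $\|f\|=1$. Since $\pi r^2/36>\ell^2/1000$, it suffices to show that $\lambda V\geq\pi r^2/36$. If $f$ is even this is clear, because then $\lambda\geq\frac3{16}$, and $V\geq\pi r^2$.

If $f$ is odd, then $f(T)$ is an interval symmetric about $0$, so $f$ vanishes at some $p\in T$. The mean $\varphi(\rho)$ of $f$ on the circle of radius $\rho$ about $p$ satisfies
$$\varphi''+\coth(\rho)\,\varphi'+\lambda\varphi=0,\qquad\varphi(0)=\varphi'(0)=0 .$$
Thus $(\varphi')^2+\lambda\varphi^2$ is non-increasing, and $\varphi\equiv0$. By Wirtinger's inequality, $\int f^2\leq\sinh^2\!\rho\int|\nabla f|^2$ on this circle. Let $B$ be the disc of radius $r$ about $p$. As $\sinh r\leq1$, integration in $\rho$ gives $\|f\|_{L^2(B)}\leq\|\nabla f\|=\sqrt\lambda$. The triangle inequality on $B$ and \eqref{abs} now yield
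$$\alpha\sqrt{\area(B)}\leq\|f\|_{L^2(B)}+\big\||f|-\alpha\big\|\leq\Big(1+\frac4{\sqrt3}\Big)\sqrt\lambda .$$
The triangle inequality on $\St$, together with $\area(B)\leq V$, then gives
$$1=\|f\|\leq\alpha\sqrt V+\frac4{\sqrt3}\sqrt\lambda\leq\Big(1+\frac8{\sqrt3}\Big)\sqrt{\frac{\lambda V}{\area(B)}} .$$
Hence $\lambda V\geq\area(B)/36\geq\pi r^2/36$. \qed

\subsection{Proof of Theorem \ref{cheeger}}\label{cheeger-sec}
This subsection is not used elsewhere. Take an even or odd eigenfunction for $\lambda_1(M')$ and subtract a median, choosing the median $0$ in the odd case. The resulting function $f$ is still even or odd, and each of the sets $\{f>0\}$ and $\{f<0\}$ has at most half the volume. Moreover $\|\nabla f\|^2\leq\lambda_1(M')\|f\|^2$, since subtracting a constant from a function of mean zero cannot decrease its norm. We apply in turn \eqref{abs} with Cauchy--Schwarz, the co-area formula, the definition of $h(M')$ for the sets $\{\pm f>t\}$ at regular values, and Fubini's theorem:
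\begin{align*}
\frac{\lambda_1(M')}{\sqrt{\lambda_1(M)}}\|f\|^2
&\geq\int_{M'}\big||f|-\alpha\big|\,|\nabla f|
=\int_0^\infty|t-\alpha|\vol_{n-1}\{|f|=t\}\,dt\\
&\geq h(M')\int_0^\infty|t-\alpha|\vol\{|f|>t\}\,dt\\
&=h(M')\int_{M'}\int_0^{|f|}|t-\alpha|\,dt\ \geq\ \frac{h(M')}4\|f\|^2 .
\end{align*}
The last step holds because $\int_0^s|t-\alpha|\,dt$ is smallest at $\alpha=s/2$, where it equals $s^2/4$. \qed

\section{Salem numbers and $\lambda_1$}\label{salem-sec}

We now prove the two halves of \eqref{quant}, and with them Theorem \ref{criterion}.

\subsection{Translation lengths and the lower bound}
We recall the standard link between lengths and Salem numbers \cite{sury}. Let $g$ be a hyperbolic element of an arithmetic group, with translation length $l$, and apply (b) to $t=\tr(g^2)=e^l+e^{-l}$. If $k=\Q$, then $t\geq3$, so $e^l>2>\tau_0$. If $k\neq\Q$, then every embedding of $k(e^l)$ that is non-trivial on $k$ sends the algebraic integer $e^l$ to the unit circle, and the remaining ones send it to $e^{\pm l}$. So $e^l$ is a Salem number. In both cases $l\geq\log\tau_0$.

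If $\tau_0>1$, then (c) and Proposition \ref{lower} with $\ell=\log\tau_0$ give the first inequality in \eqref{quant}. If $\tau_0=1$, that inequality is trivial.

\subsection{An explicit group}
Fix a Salem number $\tau$. Its minimal polynomial has a root on the unit circle and is therefore reciprocal. So $K=\Q(\tau)\subset\R$ has an involution $x\mapsto x^*$ with $\tau^*=\tau^{-1}$, whose fixed field $k=\Q(\tau+\tau^{-1})$ is totally real and different from $\Q$. Put
$$b=200\,(\tau+\tau^{-1}-2),\qquad
\OO=\left\{\begin{pmatrix}x&y\\ by^*&x^*\end{pmatrix}:\ x,y\text{ integers of }K\right\}.$$
This is an order in the quaternion algebra $(K/k,b)$, whose reduced norm is the determinant $xx^*-byy^*$. Let $\sigma$ be a non-identity embedding of $k$, extended to $K$. Then $\sigma(\tau)\neq1$ lies on the unit circle, so
\begin{equation}\label{signs}
\sigma(b)<0\qquad\text{and}\qquad\sigma(xx^*)=|\sigma(x)|^2\quad(x\in K).
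\end{equation}
The reduced norm is thus definite at $\sigma$, that is, the algebra ramifies there. By (a), $\Gamma=\OO^1/\{\pm1\}$ is a cocompact congruence group. Let $\Sigma=\HH^2/\Gamma$.

Let $L$ be the imaginary axis in the upper half-plane. The elements of $\Gamma$ with $y=0$ act by $z\mapsto x^2z$, and $x=\tau$ gives one of them. So they form a cyclic group, generated by a translation along $L$ of length $\ell\leq2\log\tau$. All other elements move $L$ far away.

\begin{lemma}\label{far}
If $g\in\OO^1$ has $y\neq0$, then $d(L,gL)>6$.
\end{lemma}

\begin{proof}
Put $s=byy^*=xx^*-1$. By \eqref{signs}, $-1\leq\sigma(s)\leq0$ for every non-identity embedding $\sigma$ of $k$. The norm of the non-zero algebraic integer $s/200$ has absolute value at least $1$, so $|s|\geq200$. In particular $s(s+1)>199^2$. For $v>0$ and $z=g(iv)$ we compute
$$\sinh d(z,L)=\frac{|\operatorname{Re}z|}{\operatorname{Im}z}=\Big|bxy^*v+\frac{x^*y}{v}\Big| .$$
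The two terms on the right have product $s(s+1)$. Hence their sum has absolute value at least $2\sqrt{s(s+1)}>398>\sinh6$.
\end{proof}

\subsection{A test function and the upper bound}
By Lemma \ref{far}, distinct $\Gamma$-translates of $L$ are more than $6$ apart. For $w\leq3$, the $w$-neighborhood of $L$ therefore projects onto an embedded collar $C_w\subset\Sigma$ of area $2\ell\sinh w$. Put $E=\area(C_1)$. Since $\sinh3>8\sinh1$, we have $\area(C_3)\geq8E$.

The translates of $L$ cut $\HH^2$ into regions. There are exactly two ways to give these regions signs so that adjacent regions have opposite signs: fix the sign of one region, and count the lines separating it from any other. The group $\Gamma$ permutes the two choices, which defines a character $\chi:\Gamma\to\{\pm1\}$. Fix one choice and set
$$F(z)=\pm\min\{1,\,d(z,\Gamma L)\},$$
with the sign of the region containing $z$. Then $F$ is Lipschitz and $F\circ g=\chi(g)F$ for $g\in\Gamma$. Above $C_1$ we have $|\nabla F|=1$, and elsewhere $F=\pm1$.

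Suppose that $\chi$ is trivial. Then $F$ is a function on $\Sigma$, equal to $1$ on one half of $C_3\setminus C_1$ and to $-1$ on the other half. So $\|F-\alpha\|^2\geq7E$ for every constant $\alpha$, while $\|\nabla F\|^2=E$. This gives $\lambda_1(\Sigma)\leq\frac17<\frac3{16}$, contrary to (c).

Hence $\St=\HH^2/\ker\chi$ is a $2$-cover of $\Sigma$. It is unramified over the cone points, since these lie outside $C_3$, and an element fixing a point where $F\neq0$ belongs to $\ker\chi$. On $\St$ the function $F$ is odd, so it has mean zero. As $\area(\St)\geq16E$, we have
$$\|\nabla F\|^2=2E,\qquad\|F\|^2\geq\area(\St)-2E\geq\tfrac78\area(\St).$$
By \eqref{poincare},
$$\lambda_1(\St)\area(\St)\leq\tfrac{16}7E=\tfrac{32}7\,\ell\sinh1\leq11\log\tau .$$
Taking the infimum over $\tau$ completes the proof of \eqref{quant} and of Theorem \ref{criterion}. \qed

\begin{remark}\label{torsion}
The argument is unchanged if $200$ is replaced by a positive multiple $m$. Adapting an idea of Reid reported in \cite{BD}, one can choose $m$ so that $\Gamma$ is torsion-free. Indeed, the trace $t=x+x^*$ of an elliptic element is an integer of $k$ in $(-2,2)$, with all conjugates in $[-2,2]$ by \eqref{signs}. There are finitely many such integers $t$. For each of them, $X^2-tX+1$ is irreducible over the real field $K$, so by Chebotarev's theorem it has no root modulo some prime $\mathfrak p_t$ of $K$. Take $m$ divisible by all the $\mathfrak p_t$. An elliptic element would then give $x^2-tx+1=-byy^*\in\mathfrak p_t$, which is impossible.
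\end{remark}

\subsection{Dimension three and higher}
We end with a by-product. Let $M'$ be a $2$-cover of a closed hyperbolic $n$-manifold $M$, with $n\geq3$ and $\lambda_1(M)\geq\frac3{16}$. By the thick-thin decomposition \cite[Chapter D]{BP}, there is $r\in(0,\frac19]$, depending only on $n$, such that the points of $M'$ with injectivity radius at least $r$ form a non-empty connected set. This set can play the role of $T$ in \S\ref{lower-sec}, with no assumption on closed geodesics. Replacing $\coth\rho$ by $(n-1)\coth\rho$, and Wirtinger's inequality by $\lambda_1(S^{n-1})\geq1$, we obtain
$$\lambda_1(M')\vol(M')\geq\vol(B)/36,$$
where $B$ is a ball of radius $r$ in $\HH^n$. For congruence manifolds, a bound of this form was derived in \cite{BD} from Theorem \ref{cheeger} and an isoperimetric estimate of Schoen.

\begin{thebibliography}{99}

\bibitem{BT} M. Belolipetsky and S. A. Thomson, \emph{Systoles of hyperbolic manifolds}, Algebr. Geom. Topol. 11 (2011), 1455--1469.

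\bibitem{BP} R. Benedetti and C. Petronio, \emph{Lectures on hyperbolic geometry}, Springer, 1992.

\bibitem{BD} E. Breuillard and B. Deroin, \emph{Salem numbers and the spectrum of hyperbolic surfaces}, Int. Math. Res. Not. 2020, no. 22, 8234--8250. We refer to the version arXiv:1612.05935 of December 2016.

\bibitem{DR} J. Dodziuk and B. Randol, \emph{Lower bounds for $\lambda_1$ on a finite-volume hyperbolic manifold}, J. Differential Geom. 24 (1986), 133--139.

\bibitem{ERT} V. Emery, J. G. Ratcliffe and S. T. Tschantz, \emph{Salem numbers and arithmetic hyperbolic groups}, Trans. Amer. Math. Soc. 372 (2019), 329--355.

\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $GL(2)$ and $GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 471--542.

\bibitem{HP} L. Hatcher and B. Petri, \emph{Spectral gaps of double covers of hyperbolic surfaces}, arXiv:2610.07193.

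\bibitem{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on $GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem{KLLOT} T. C. Kwok, L. C. Lau, Y. T. Lee, S. Oveis Gharan and L. Trevisan, \emph{Improved Cheeger's inequality: analysis of spectral partitioning algorithms through higher order spectral gap}, Proc. STOC 2013; arXiv:1301.5584.

\bibitem{liu} S. Liu, \emph{An optimal dimension-free upper bound for eigenvalue ratios}, arXiv:1405.2213.

\bibitem{MR} C. Maclachlan and A. W. Reid, \emph{The arithmetic of hyperbolic $3$-manifolds}, Graduate Texts in Math. 219, Springer, 2003.

\bibitem{MV} G. A. Margulis and E. B. Vinberg, \emph{Some linear groups virtually having a free quotient}, J. Lie Theory 10 (2000), 171--180.

\bibitem{millson} J. J. Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. 104 (1976), 235--247.

\bibitem{salem} R. Salem, \emph{Algebraic numbers and Fourier analysis}, Heath, 1963.

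\bibitem{sury} B. Sury, \emph{Arithmetic groups and Salem numbers}, Manuscripta Math. 75 (1992), 97--102.

\bibitem{takeuchi} K. Takeuchi, \emph{A characterization of arithmetic Fuchsian groups}, J. Math. Soc. Japan 27 (1975), 600--612.

\bibitem{vigneras} M.-F. Vign\'eras, \emph{Quelques remarques sur la conjecture $\lambda_1\geq\frac14$}, S\'eminaire de th\'eorie des nombres, Paris 1981--82, Progr. Math. 38, Birkh\"auser, 1983, 321--343.

\end{thebibliography}

\end{document}
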